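\documentclass[10pt]{article}

\usepackage{latexsym,amssymb,amsmath,theorem}

\theoremstyle{change}
\theoremheaderfont{\scshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\prf}{\noindent\emph{Proof.\ }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\numberwithin{equation}{section}

\begin{document}

\title{Absorbing Monoids and Discrete Quantum Groups:\\ A Short Proof}
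\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uger and Tuset proved that discrete quantum groups, embedding functors and absorbing monoids are
three descriptions of the same structure on a $C^*$-tensor category with conjugates and irreducible
unit. We give a short proof of their theorem, including its unitarity assertions.

The Haar functional is a character of the regular monoid, and this identifies the invariants of that
monoid with the forgetful functor. The absorbing property then needs no computation in the quantum
group: a single formula shows that a monoid is absorbing if and only if its functor of invariants is
an embedding functor.
\end{abstract}


\section{Introduction and related work}
\subsection{Our approach}
By the Tannaka theorem of Woronowicz \cite{woro}, in the form given in \cite{MRT}, a $C^*$-tensor
category $\C$ with conjugates and irreducible unit comes from a discrete quantum group $(A,\D)$
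exactly when it has an embedding functor $E$ into finite dimensional Hilbert spaces. Building on an
idea of Deligne \cite{del}, M\"uger and Tuset \cite{MT} found a criterion that does not mention
Hilbert spaces. It asks for a monoid $Q$, in general an infinite direct sum of objects of $\C$, which
is \emph{absorbing}. The main requirement is that every free module $Q\otimes X$ be a finite multiple
of $Q$; Definition \ref{d-abs} has the full list. There are three constructions,
\[ (A,\D)\ \xrightarrow{\ \text{regular representation}\ }\ Q\
   \xrightarrow{\ \Hom(\one,\,Q\otimes-)\ }\ E\
   \xrightarrow{\ \text{Tannaka}\ }\ (A,\D), \]
and their main theorem \cite[Theorem 3.11]{MT} says that going once around this cycle, from any
starting point, is the identity up to isomorphism.

Much of the proof in \cite{MT} is spent on the regular representation $\pi_l$. Explicit absorbing
isomorphisms are written down and shown to be well defined, invertible and compatible with the module
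structures, using the antipode and strong left invariance of the Haar functional $\varphi$. A further
computation, with four tensor legs, compares the resulting functor with the forgetful one.

We argue in the opposite order, and these computations disappear. The multiplication of the regular
monoid is the unique intertwiner for which $\varphi$ is multiplicative. Hence $\varphi\otimes\id$ is
a monoidal isomorphism from $\Hom(\one,\pi_l\otimes-)$ to the forgetful functor, and a power of the
modular element makes it unitary (Proposition \ref{p-forget}). Next, for any monoid $Q$, taking
invariants turns the candidate absorbing isomorphisms into the tensor structure of
$\Hom(\one,Q\otimes-)$. This is formula (\ref{e-key}). Read in one direction it produces an embedding
functor from an absorbing monoid, and read in the other it shows that $\pi_l$ is absorbing. The
Yoneda lemma, which permits the second reading, also recovers a monoid from its functor.

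No result of \cite{MT} is used. We quote the basic facts on categories and discrete quantum groups
listed in Section \ref{s-reg}. Like \cite{MT}, we also quote the Tannaka theorem, which defines the
third arrow of the cycle. It does not enter before Subsection \ref{ss-main}.

\subsection{Related work}
The functor $\Hom(\one,Q\otimes-)$ and its description by module maps are taken from \cite{MT}; for
the symmetric case see \cite{del,bichon,MM}. The `only if' half of Proposition \ref{p-abs} is a
condensed form of \cite[Propositions 3.2 and 3.4]{MT}.

Our two lemmas are versions of familiar facts. After Fourier transform, Lemma \ref{l-univ} says that
a coalgebra is a cofree comodule over itself, with $\varphi$ in the role of the counit. Lemma
\ref{l-yoneda} is the fully faithful half of the correspondence between monoids and lax tensor
functors, which goes back to Day \cite{day} and was worked out for rigid $C^*$-tensor categories by
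Jones and Penneys \cite[Proposition 3.3]{JP}. For actions of compact quantum groups the functor of
invariants is known as the spectral functor \cite{PR,nesh}. There Proposition \ref{p-abs} has a
counterpart in the correspondence between unitary fiber functors and ergodic actions of full quantum
multiplicity \cite{BDV,PR}, whose algebraic model is Ulbrich's theorem on Galois objects \cite{ulb}.
Recently Ghosh and Palcoux \cite{GP} treated finite tensor categories, not necessarily semisimple.
They obtain the fiber functor from a module category and identify the regular algebra through
internal endomorphisms, using results from \cite{EGNO}.

One could try to assemble a proof from these theories. However, \cite{GP} assumes finiteness, while
the operator algebraic results concern algebras with an involution, which an absorbing monoid is not
given with. The argument below needs no such involution, no module categories or internal Homs, and
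no construction of an algebra from a functor. What we claim as new is this short route to the whole
theorem, not the two lemmas.


\section{From Discrete Quantum Groups to Monoids}\label{s-reg}
\subsection{The Functor of Invariants}\label{ss-inv}
Throughout, $\C$ is an essentially small strict $C^*$-tensor category with conjugates, direct sums,
subobjects and irreducible unit $\one$. It is semisimple with finite dimensional morphism spaces
\cite{LR}. The number of irreducible objects is arbitrary.

A \emph{lax tensor functor} is a linear functor $E$ from $\C$ to vector spaces, with natural
associative maps $d_{X,Y}:E(X)\otimes E(Y)\to E(X\otimes Y)$ and a unit $e:\CC\to E(\one)$ for them.
A natural transformation is \emph{monoidal} if it respects $d$ and $e$. We call $E$ an
\emph{embedding functor} if it is a faithful $*$-preserving functor into the category $\HH$ of finite
dimensional Hilbert spaces and $e$ and all $d_{X,Y}$ are unitary.

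Since $\C$ is semisimple, its ind-completion $\Ch$ has a concrete model. The objects are formal
direct sums $M=\bigoplus_\alpha M_\alpha$ of objects of $\C$, the morphisms are column-finite matrices
of morphisms of $\C$, and $\otimes$ distributes over the sums. Let $r:\one\to\ol X\otimes X$ and
$\ol r:\one\to X\otimes\ol X$ solve the conjugate equations for $X\in\C$. For $L,M\in\Ch$ these
equations give Frobenius reciprocity,
\begin{equation}\label{e-frob}
 \Hom(L\otimes\ol X,M)\ \cong\ \Hom(L,M\otimes X),\qquad f\mapsto(f\otimes\id_X)(\id_L\otimes r),
\end{equation}
with inverse $g\mapsto(\id_M\otimes\ol r^*)(g\otimes\id_{\ol X})$. Let $\C_*\subset\Ch$ be the full
subcategory of sums in which every irreducible object has finite multiplicity. By (\ref{e-frob}) it
is stable under $-\otimes X$. Its morphisms are also row-finite, so they have adjoints, given by the
adjoint matrices.

The \emph{functor of invariants} of $M\in\Ch$ is
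\[ E_M(X)=\Hom(\one,M\otimes X),\qquad E_M(s)\xi=(\id_M\otimes s)\xi . \]
A morphism $f:M\to N$ induces the natural transformation $E_f:E_M\to E_N$,
$\xi\mapsto(f\otimes\id_X)\xi$. For $M\in\C_*$ the scalar product $(\xi,\zeta)=\zeta^*\xi$ makes $E_M$
a $*$-preserving functor into $\HH$, and $E_{f^*}=(E_f)^*$ for $f$ in $\C_*$.

Now let $(Q,m,\eta)$ be a monoid in $\Ch$, so that $m:Q\otimes Q\to Q$ is associative with unit
$\eta:\one\to Q$. Each $Q\otimes X$ is a left $Q$-module via $m\otimes\id_X$. For $\xi\in E_Q(X)$ put
\[ \hat\xi=(m\otimes\id_X)(\id_Q\otimes\xi):\ Q\to Q\otimes X . \]
By the monoid axioms, $\xi\mapsto\hat\xi$ is a bijection from $E_Q(X)$ onto the module maps
$Q\to Q\otimes X$, with inverse $s\mapsto s\eta$. Define
\begin{equation}\label{e-d}
 d_{X,Y}(\xi\otimes\zeta)=(\hat\xi\otimes\id_Y)\zeta,\qquad e(1)=\eta .
\end{equation}
The corresponding module maps are the composite $(\hat\xi\otimes\id_Y)\hat\zeta$ and the identity of
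$Q$. Hence $d$ is associative with unit $e$, and $E_Q$ is a lax tensor functor.

\subsection{The Regular Monoid and Its Invariants}
Let $(A,\D)$ be a discrete quantum group. We use the following standard facts, for which see
\cite{VD} and \cite[Sections 2--3]{MRT}.
\begin{itemize}
\item $A$ is an algebraic direct sum of matrix algebras $B(H_i)$, with units $I_i$. The counit $\ve$
is the projection onto a one dimensional block $\CC I_0$.
\item The finite dimensional non-degenerate $*$-representations, with
$\theta\times\theta'=(\theta\otimes\theta')\D$ and unit $\ve$, form a category $\Rep_f(A,\D)$ as in
Subsection \ref{ss-inv}. We write $K:\theta\mapsto H_\theta$ for its forgetful functor.
\item The left Haar functional $\varphi$ is positive and faithful. We normalize it by
$\varphi(I_0)=1$.
\item There is a multiplier $\delta$ of $A$, the modular element, such that for $a,b\in A$
\begin{equation}\label{e-delta}
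 (\varphi\otimes\id)(\D(a)(1\otimes b))=\varphi(a)\delta b,\qquad
 \D(\delta)=\delta\otimes\delta,\qquad\ve(\delta)=1 .
\end{equation}
\end{itemize}
Take $\C=\Rep_f(A,\D)$. Every representation $\theta$ on a vector space $H$ with $\theta(A)H=H$ is a
direct sum of copies of the $H_i$, so we may regard $\Ch$ as the category of all such
representations. The left regular representation $\pi_l(a)x=ax$ on $A=\bigoplus_iB(H_i)$, with the
scalar product $(x,y)=\varphi(y^*x)$, belongs to $\C_*$.

The Fourier transform is $\F(a)=\varphi(\,\cdot\,a)$. Faithfulness of $\varphi$ and a dimension count
in each block show that it maps $A$ bijectively onto the space $\hat A$ of functionals vanishing on
almost all blocks.

\begin{lem}\label{l-univ}
Let $\theta\in\Ch$ act on $H$, and let $f$ be a linear functional on $H$. There is exactly one
$s\in\Hom(\theta,\pi_l)$ with $\varphi\circ s=f$. It is given by $\F(s(v))=f(\theta(\,\cdot\,)v)$.
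\end{lem}

\prf Any such $s$ satisfies $\varphi(c\,s(v))=f(\theta(c)v)$ for $c\in A$, which is the stated
formula. Conversely, the formula defines a linear map $s$, since $\theta(I_i)v=0$ for almost all $i$.
Both $s(\theta(a)v)$ and $a\,s(v)$ have Fourier transform $c\mapsto f(\theta(ca)v)$, so $s$ is an
intertwiner. Choosing $c$ with $\theta(c)v=v$ we get $\varphi(s(v))=\varphi(c\,s(v))=f(v)$.
\qed

\begin{cor}
There are unique intertwiners $\tilde m:\pi_l\times\pi_l\to\pi_l$ and $\tilde\eta:\ve\to\pi_l$ with
\begin{equation}\label{e-char}
 \varphi\circ\tilde m=\varphi\otimes\varphi,\qquad\varphi\circ\tilde\eta=\id_\CC ,
\end{equation}
and $(\pi_l,\tilde m,\tilde\eta)$ is a monoid.
\end{cor}

\prf Existence and uniqueness are cases of the lemma. Composed with $\varphi$, both sides of the
associative law become $\varphi\otimes\varphi\otimes\varphi$, and both sides of each unit law become
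$\varphi$. So these laws hold by uniqueness.
\qed

The formula of the lemma gives $\F\tilde m(a\otimes b)=(\F a\otimes\F b)\D$ and $\F\tilde\eta(1)=\ve$.
Thus $\F$ carries $\tilde m$ and $\tilde\eta$ to the product and unit of the dual quantum group
$\hat A$, which is how the \emph{regular monoid} is defined in \cite{MT}. Note that
$\tilde\eta(1)=I_0$, so $\tilde\eta^*\tilde\eta=1$.

For $\theta\in\C$ we view $E_{\pi_l}(\theta)$ as the space of invariant vectors in
$A\otimes H_\theta$, that is, the vectors fixed by $(\pi_l\times\theta)(I_0)$. Let
$w_\theta:E_{\pi_l}(\theta)\to H_\theta$ be the restriction of $\varphi\otimes\id$.

\begin{prop}\label{p-forget}
The operators $\theta(\delta)$ are positive and invertible, and
$u_\theta=\theta(\delta)^{-1/2}w_\theta$ defines a unitary monoidal natural isomorphism
$E_{\pi_l}\to K$. In particular, $E_{\pi_l}$ is an embedding functor.
\end{prop}

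\prf \emph{$w$ is monoidal.} Naturality is clear. For invariant vectors $\xi=\sum_jx_j\otimes v_j$
and $\zeta=\sum_ky_k\otimes v'_k$, definition (\ref{e-d}) reads
\[ d(\xi\otimes\zeta)=\sum_{j,k}\tilde m(y_k\otimes x_j)\otimes v_j\otimes v'_k . \]
By (\ref{e-char}), $w$ maps this to $w\xi\otimes w\zeta$, and it maps $\tilde\eta$ to $1$.

\emph{$w_\theta$ is bijective.} Let $r:\ve\to\ol\theta\times\theta$ be as in (\ref{e-frob}). For
$s\in\Hom(\ol\theta,\pi_l)$ we have
\[ w_\theta\big((s\otimes\id)r\big)=\big((\varphi\circ s)\otimes\id\big)r . \]
Here $s\mapsto(s\otimes\id)r$ is a bijection onto $E_{\pi_l}(\theta)$ by (\ref{e-frob}). On the right,
$s\mapsto\varphi\circ s$ is a bijection onto the dual of $H_{\ol\theta}$ by Lemma \ref{l-univ}, and
$f\mapsto(f\otimes\id)r$ is a bijection from that dual onto $H_\theta$ by (\ref{e-frob}) in $\HH$.

\emph{$w_\theta w_\theta^*=\theta(\delta)$.} Pick a central projection $b\in A$ with $\theta(b)=1$ and
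write
\[ p=(\id\otimes\theta)(\D(I_0)(1\otimes b))=\sum_ka_k\otimes T_k\ \in\ A\otimes B(H_\theta). \]
This is a self-adjoint idempotent which acts on $A\otimes H_\theta$ as $(\pi_l\times\theta)(I_0)$.
For $v\in H_\theta$ the vector $tv=\sum_ka_k\otimes T_kv$ is invariant, since $p^2=p$. For every
invariant $\xi$,
\[ (\xi,tv)=\big((\varphi\otimes\id)(p^*\xi),v\big)=(w_\theta\xi,v). \]
Hence $w_\theta^*=t$, and $w_\theta w_\theta^*=\sum_k\varphi(a_k)T_k=\theta(\delta)$ by
(\ref{e-delta}).

It follows that $\theta(\delta)$ is positive and invertible and that $u_\theta$ is unitary. By
(\ref{e-delta}) the operators $\theta(\delta)$ form a monoidal natural automorphism of $K$. So do
their inverse square roots, and therefore $u$ is natural and monoidal.
\qed

\begin{rema}
The comparison map used in \cite[Lemma 3.9]{MT} is our $w_\theta^*$. The proof above shows that it is
a monoidal isomorphism, but that it is unitary only when $\theta(\delta)=1$. For a non-unimodular
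quantum group the factor $\theta(\delta)^{-1/2}$ is therefore needed. The statements of that lemma
and of the main theorem of \cite{MT} are not affected.
\hfill$\Box$
\end{rema}


\section{On Absorbing Monoids and Embedding Functors}
\subsection{From Monoids to Embedding Functors and Back}
We return to an arbitrary category $\C$ as in Subsection \ref{ss-inv}.

\begin{lem}\label{l-yoneda}
Let $M,N\in\Ch$.
\begin{enumerate}
\item Every natural transformation $E_M\to E_N$ equals $E_f$ for a unique $f:M\to N$.
\item If $M,N\in\C_*$, then $f$ is unitary if and only if $E_f$ is.
\item If $(M,m,\eta)$ and $(N,m',\eta')$ are monoids and $E_f$ is monoidal, then $f$ is a morphism
of monoids.
\end{enumerate}
\end{lem}

\prf 1. Let $X$ run through representatives of the irreducible objects; then so does $\ol X$. By
semisimplicity, a natural transformation amounts to an arbitrary family of linear maps
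$E_M(X)\to E_N(X)$. Likewise, a morphism $M\to N$ amounts to an arbitrary family of linear maps
$\Hom(\ol X,M)\to\Hom(\ol X,N)$ between multiplicity spaces. The bijections (\ref{e-frob}) with
$L=\one$ carry the family of $f$ to that of $E_f$.

2. This follows from 1, since $f\mapsto E_f$ preserves composition and adjoints.

3. Compatibility with $e$ says $f\eta=\eta'$. Put $g=fm-m'(f\otimes f)$, and for $\xi\in E_M(X)$ put
$h=(g\otimes\id_X)(\id_M\otimes\xi)$. By (\ref{e-d}), for all $Y$ and $\zeta\in E_M(Y)$,
\[ E_h\zeta=E_f\,d(\xi\otimes\zeta)-d'(E_f\xi\otimes E_f\zeta)=0 . \]
So $h=0$ by 1. Taking $\xi=(a\otimes\id_X)r$ and using (\ref{e-frob}), we obtain
$g(\id_M\otimes a)=0$ for every $a:\ol X\to M$. Since $M$ is a direct sum of objects of $\C$, this
forces $g=0$.
\qed

The following four conditions are those of \cite[Propositions 3.2 and 3.4]{MT}, under which the main
theorem is stated there. We write $Q^n$ for the direct sum of $n$ copies of $Q$.

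\begin{defin}\label{d-abs}
A monoid $(Q,m,\eta)$ in $\Ch$ is absorbing if
\begin{itemize}
\item[(A1)] $\Hom(\one,Q)$ is one dimensional;
\item[(A2)] for each $X\in\C$ the module $Q\otimes X$ is isomorphic to $Q^n$ for some finite $n$;
\item[(A3)] $Q\in\C_*$;
\item[(A4)] for each $X\in\C$ the adjoint of every module map $Q\to Q\otimes X$ is a module map.
\end{itemize}
\end{defin}

An absorbing monoid is non-zero, so $\eta\neq0$. Replacing $(m,\eta)$ by
$(\lambda m,\lambda^{-1}\eta)$ with $\lambda>0$ gives an isomorphic monoid with the same module maps.
We therefore always normalize absorbing monoids by $\eta^*\eta=1$, as is done tacitly in \cite{MT}.

\begin{prop}\label{p-abs}
A monoid $(Q,m,\eta)$ with $Q\in\C_*$ and $\eta^*\eta=1$ is absorbing if and only if $E_Q$ is an
embedding functor.
\end{prop}

\prf Write $E=E_Q$ and fix $X\in\C$. The module maps $Q^n\to Q\otimes X$ are exactly the rows
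$V=(\hat\xi_1,\dots,\hat\xi_n)$ with $\xi_k\in E(X)$. By (\ref{e-d}), the component of $E_V$ at $Y$ is
\begin{equation}\label{e-key}
 E_V:\ E(Y)^n\to E(X\otimes Y),\qquad
 (\zeta_1,\dots,\zeta_n)\mapsto d_{X,Y}\Big(\sum_k\xi_k\otimes\zeta_k\Big).
\end{equation}
If the $\xi_k$ form an orthonormal basis of $E(X)$, Lemma \ref{l-yoneda} therefore gives
\begin{equation}\label{e-iff}
 V\text{ is unitary}\quad\Longleftrightarrow\quad d_{X,Y}\text{ is unitary for all }Y .
\end{equation}

Suppose that $E$ is an embedding functor. Then (A1) holds because $e$ is invertible. For an
orthonormal basis, $V$ is unitary by (\ref{e-iff}), which gives (A2). Moreover $V^*=V^{-1}$ is a
module map, hence so are its components $\hat\xi_k^{\,*}$. The $\hat\xi_k$ span the module maps
$Q\to Q\otimes X$, so (A4) follows.

Suppose that $Q$ is absorbing. By (A1), $e$ is unitary and the module endomorphisms of $Q$ are
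scalars. By (A2) some $V$ is invertible, and (\ref{e-key}) with $Y=\one$ shows that its $\xi_k$ form a
basis of $E(X)$. A change of basis multiplies $V$ by an invertible scalar matrix, so we may take the
basis to be orthonormal. By (A4), $\hat\xi_k^{\,*}\hat\xi_l$ is a module endomorphism of $Q$. It is
thus a scalar, namely
\[ \eta^*\hat\xi_k^{\,*}\hat\xi_l\,\eta=\xi_k^*\xi_l . \]
Hence $V^*V=\id$. Being invertible, $V$ is unitary, and so are the $d_{X,Y}$ by (\ref{e-iff}).

It remains to see that $E$ is faithful. If $Z$ is irreducible, then $\one$ is a direct summand of
$\ol Z\otimes Z$, so $E(\ol Z)\otimes E(Z)\ne0$. By semisimplicity, any non-zero morphism $s$ satisfies
$asb=\id_Z$ for some irreducible $Z$ and some morphisms $a,b$. Hence $E(s)\neq0$.
\qed

\subsection{Main Result}\label{ss-main}
We recall the Tannaka theorem together with the construction it refers to, see \cite{woro} and
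\cite[Section 5]{MRT}.

\begin{thm}\label{t-tannaka}
Let $E:\C\to\HH$ be an embedding functor. Let $A_E$ be the $*$-algebra of natural endomorphisms
$a=(a_X)$ of $E$ that vanish on almost all classes of irreducible objects, and let $\D_E(a)$ act on
$E(X)\otimes E(Y)$ as $d_{X,Y}^*\,a_{X\otimes Y}\,d_{X,Y}$. Then $(A_E,\D_E)$ is a discrete quantum
group, and its action on the spaces $E(X)$ defines an equivalence $F:\C\to\Rep_f(A_E,\D_E)$ of tensor
$*$-categories with $K\circ F=E$.
\end{thm}

An equivalence $F$ of tensor $*$-categories extends entrywise to formal direct sums. The extension
transports monoids, preserves (A1)--(A4), and identifies $E_Q$ with $E_{F(Q)}\circ F$ unitarily and
monoidally. In this way we regard the regular monoid of $(A_E,\D_E)$ as a monoid in $\Ch$. We can now
prove the theorem of M\"uger and Tuset.

\begin{thm}
The regular monoid of a discrete quantum group is absorbing, and the functor of invariants of an
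absorbing monoid is an embedding functor. Consequently the following are equivalent:
\begin{itemize}
\item[(a)] $\C\simeq\Rep_f(A,\D)$ as tensor $*$-categories, for some discrete quantum group $(A,\D)$;
\item[(b)] $\Ch$ contains an absorbing monoid;
\item[(c)] $\C$ has an embedding functor.
\end{itemize}
Moreover, each of the three structures is recovered after a full cycle.
\begin{enumerate}
\item If $E$ is an embedding functor and $\pi_l$ is the regular monoid of $(A_E,\D_E)$, then there
is a unitary monoidal natural isomorphism $E_{\pi_l}\to E$.
\item If $(A,\D)$ is a discrete quantum group with regular monoid $\pi_l$ and $E=E_{\pi_l}$, then
$(A_E,\D_E)\cong(A,\D)$.
\item If $(Q,m,\eta)$ is an absorbing monoid and $E=E_Q$, then the regular monoid of $(A_E,\D_E)$ is
isomorphic to $(Q,m,\eta)$. The isomorphism can be chosen unitary.
\end{enumerate}
\end{thm}

\prf By Proposition \ref{p-forget}, $E_{\pi_l}$ is an embedding functor. The two opening assertions
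thus follow from the two directions of Proposition \ref{p-abs}. They give
(a)$\Rightarrow$(b)$\Rightarrow$(c), and Theorem \ref{t-tannaka} gives (c)$\Rightarrow$(a).

1. Since $K\circ F=E$, this is Proposition \ref{p-forget}.

2. Let $u:E\to K$ be as in Proposition \ref{p-forget}, and send $a\in A$ to the natural endomorphism
$(u_\theta^*\,\theta(a)\,u_\theta)_\theta$ of $E$. A natural endomorphism is freely determined by its
values on the irreducible representations $H_i$, so this is a $*$-isomorphism of
$A=\bigoplus_iB(H_i)$ onto $A_E$. It carries $\D$ to $\D_E$ because
$u_{\theta\times\theta'}\,d_{\theta,\theta'}=u_\theta\otimes u_{\theta'}$ and
$(\theta\times\theta')(a)=(\theta\otimes\theta')\D(a)$.

3. Part 1 provides a unitary monoidal natural isomorphism $E_{\pi_l}\to E_Q$. By Lemma
\ref{l-yoneda} it is induced by a unitary isomorphism of monoids $\pi_l\to Q$.
\qed


\end{document}
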